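\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\PP{\mathbf P}
\newcommand\C{\mathbf C}
\newcommand\OO{\mathcal O}
\newcommand\G{\Gamma}
\newcommand\lm{\lambda}
\newcommand\p{\partial}
\newcommand\gin{\operatorname{gin}}
\newcommand\pf{\noindent{\bf Proof.} }
\newcommand\done{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Range of Connectedness\\ for Monomial Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $S=\Bbbk[x_1,\dots,x_{n+1}]$, where $\Bbbk$ has characteristic zero, and write $\gin(I)$ for the reverse lexicographic generic initial ideal of a homogeneous ideal $I$ (see [Gr]). Varieties are complex unless we say otherwise. The basic restriction on the Borel-fixed ideals that come from integral varieties is the following one, from [GP1].

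\begin{theorem}[Gruson--Peskine]
Let $\G$ be a general plane section of an integral space curve, and write
$\gin(I_\G)=(x_1^\sigma,x_1^{\sigma-1}x_2^{\lm_{\sigma-1}},\dots,x_2^{\lm_0})$.
Then $\lm_i-\lm_{i+1}\in\{1,2\}$ for $0\le i<\sigma-1$.
\end{theorem}

Now let $n\ge3$ and let $I$ be a nonzero proper homogeneous ideal. A {\bf level} is a monomial $m$ in $x_3,\dots,x_{n+1}$. The {\bf invariants} of $I$ at that level are
$$\mu_i(m)=\inf\{j\mid x_1^ix_2^jm\in\gin(I)\},\qquad s_m=\min\{i\mid\mu_i(m)=0\}.$$
Let $s$ be the least degree of a nonzero form which is a zero divisor on $S/I$. For a prime ideal this is the least degree of a form in $I$. Borel-fixedness gives $\mu_i(m)\ge\mu_{i+1}(m)+1$ for $i<s_m$. We call the level $m$ {\bf connected} if
\begin{equation}\label{conn}
\mu_i(m)\le\mu_{i+1}(m)+2\qquad\text{for }0\le i<s-1.
\end{equation}
When $s_m<s$, this includes the bound $\mu_{s_m-1}(m)\le2$.

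The main theorem of Cook [C] asserts (\ref{conn}) for integral nondegenerate curves in $\PP^3$. As is recorded in [AT], its proof has gaps. Decker and Schreyer [DS] added the hypothesis $s=\sigma$, and Amasaki [A] gave a complete proof in that case. Alzati and Tortora [AT] extended this, again assuming $s=\sigma$, to all levels of an integral variety of codimension two.

We extend connectedness to ideals which need not be prime or of codimension two, sharpen Cook's inequalities, and show that the unrestricted statement in higher dimension is false.

Let $\bar I$ be the restriction of $I$ to a general $\PP^3$, and put $\varepsilon(j)=\dim(\bar I^{\rm sat}/\bar I)_j$.

\begin{theorem}[Connectedness for arbitrary ideals]\label{main}
Let $I$ be any nonzero proper homogeneous ideal. Let $0\le i<s-1$ and $k\ge0$, and suppose that $b=\mu_{i+1}(x_3^k)$ is finite. If
$$\varepsilon(i+b+k)<(i+1)\bigl((k+1)(b+2)-1\bigr),$$
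then $\mu_i(x_3^k)\le b+2$. In particular, if $S/I$ has projective dimension at most three, every level is connected.
\end{theorem}

Cook's assertion is the case of a prime ideal of height two in four variables. The theorem also covers reducible and nonreduced space curves, and arithmetically Cohen--Macaulay varieties of codimension three in any $\PP^n$. Taking $\Bbbk$ to be a function field, it covers general hyperplane sections of integral curves in $\PP^4$.

In codimension two we obtain information at all levels, with no condition on $\varepsilon$.

\begin{theorem}[Codimension two]\label{codim}
Let $X\subset\PP^n$ be integral and nondegenerate of codimension two. Let $\{\lm_i\}$ be the invariants of its general plane section $\G$, and let $m$ be any level.

{\rm(a)} If $0\le i<s-1$ and $\mu_i(m)>\mu_{i+1}(m)+2$, then
$$\lm_0\le\mu_{i+1}(m)\le s-i-3.$$
In particular, every level is connected when $s\le\lm_0+2$.

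{\rm(b)} If $s_m<s$, then $s_m\ge2$, $\mu_{s_m-1}(m)\le2$ and $\mu_{s_m-2}(m)\le3$.
\end{theorem}

Since $\sigma\le\lm_0$, part (a) weakens the hypothesis of [A] and [AT]. Its upper bound is already in the final remark of [AT]; the lower bound is the new point.

Part (b) strengthens Cook's statement even for curves, where connectedness gives only $\mu_{s_m-2}(m)\le4$. For a space curve, Theorems \ref{main} and \ref{codim} together give
$$\sum_i\mu_i(m)\le s_m^2+1\qquad\text{whenever }s_m<s.$$
For $m=x_3^k$ with $k\gg0$ this is Laudal's lemma ([L], [GP2], [S]), which is thus valid at every level. The curves of degree $\sigma^2+1$ obtained from the null correlation bundle [GP2] show that (b) is sharp. For curves, the case $s_m=\sigma$ of (b) is discussed in [C, Section 2.1].

\begin{theorem}[Counterexamples]\label{counter}
Each of the following classes contains an integral nondegenerate variety with
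$0<\mu_{i+1}(x_3^k)<\mu_i(x_3^k)-2$ for some $i$ and $k$:

{\rm(a)} curves in $\PP^4$;

{\rm(b)} varieties of codimension two in $\PP^n$, for each $n\ge1737$;

{\rm(c)} smooth curves in $\PP^3$ over any algebraically closed field of positive characteristic.

In {\rm(a)} and {\rm(c)} the difference $\mu_i(x_3^k)-\mu_{i+1}(x_3^k)$ can be arbitrarily large.
\end{theorem}

By (a), three is the best possible bound on the projective dimension in Theorem \ref{main}, even for prime ideals. By (c), the assumption on the characteristic is necessary. By (b), the hypothesis of Alzati and Tortora cannot be dropped. We do not determine the least $n$ for which (b) holds. In particular, surfaces in $\PP^4$ which are not covered by Theorems \ref{main} and \ref{codim} remain undecided.

Section 1 proves Theorems \ref{main} and \ref{codim}. Following Strano [S], Green and Cook, we differentiate with respect to a generic flag and obtain a fixed hypersurface $G$ from a failure of (\ref{conn}). The main new step is a dimension count along a pencil of planes, which shows that $G$ has a large annihilator modulo $\bar I$. Section 2 constructs the counterexamples.

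\section{Proofs of the Connectedness Theorems}

\subsection{Levels in generic coordinates}

Let $K=\Bbbk(t_{ij})$, where the $t_{ij}$, $1\le i,j\le n+1$, are indeterminates, and put $y_i=\sum_jt_{ij}x_j$. Then $S_K=K[y_1,\dots,y_{n+1}]$, and $\gin(I)$ is the initial ideal of $I_K$ in these coordinates. Write $z=y_3$ and
$$T=S_K/(y_4,\dots,y_{n+1})=K[y_1,y_2,z],\qquad R=T/(z)=K[y_1,y_2].$$
These are the coordinate rings of the generic plane $\Pi$ and the generic line $L\subset\Pi$. A subvariety defined over $\Bbbk$ misses $L$ if it has codimension at least two, and misses $\Pi$ if it has codimension at least three. We use the same letter for a form of $S$ and for its restrictions.

Fix a level $m=x_3^km'$, with $m'$ a monomial in $x_4,\dots,x_{n+1}$. List the monomials in $y_4,\dots,y_{n+1}$ by increasing exponent of $y_{n+1}$, breaking ties by the exponent of $y_n$, and so on. Expand elements of $S_K$ in these monomials, with coefficients in $K[y_1,y_2,z]$. Let $W\subset T$ consist of the coefficients of $m'(y)$ in those elements of $I_K$ which involve no earlier monomial. It is a homogeneous ideal containing $I|_\Pi$, and it equals $I|_\Pi$ when $m'=1$. Put
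$$A^l=(W:z^l),\qquad J^l=A^l|_L\subset R.$$
By the definition of the reverse lexicographic order, $y_1^iy_2^j$ lies in the initial ideal of $J^k$ exactly when $j\ge\mu_i(m)$.

Let $\p_{ij}=\p/\p t_{ij}$ act on $S_K$, killing $S$. These derivations preserve $I_K$. Any $S_K$-linear combination of them which kills $y_4,\dots,y_{n+1}$ induces a derivation of $T$ preserving $W$.

Put $D_{ih}=\sum_jt_{ij}\p_{hj}$. It sends $y_h$ to $y_i$ and kills the other $y$'s. If $i\le3<h$ and $x_h$ divides $m'$, then $D_{ih}$ changes an earliest term $g\,m'(y)$ into a nonzero multiple of $y_ig\,m'(y)/y_h$. Repeating this gives
\begin{equation}\label{sat}
W\subset(I|_\Pi)^{\rm sat}.
\end{equation}

For $\ell=c_1y_1+c_2y_2\in R_1$, put $D_\ell=c_1D_{13}+c_2D_{23}$, so that $D_\ell z=\ell$. Applying $D_\ell$ to elements $z^lg$ and $z^{l+1}g$ of $W$ gives
\begin{equation}\label{ops}
D_\ell A^l\subset A^{l+1},\qquad
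\bigl((l+1)\ell+zD_\ell\bigr)A^{l+1}\subset A^l,\qquad
R_1J^{l+1}\subset J^l.
\end{equation}
The last inclusion is also used in [FS].

Finally, let $\mathcal D$ consist of the derivations
$$\p_{ij}\quad(i=1,2),\qquad\theta^i_{jh}=x_j\p_{ih}-x_h\p_{ij}\quad(i\ge3).$$
They kill $y_3,\dots,y_{n+1}$. Hence they act on $T$ and $R$ and preserve every $A^l$ and $J^l$. Each raises degrees by zero or one.

\subsection{The hypersurface behind a disconnected level}

The first lemma is a variant of a proposition of Green, given in [C, Proposition 7] and in [F].

\begin{lemma}\label{descent}
Let $F\in R$ be a nonzero form which divides $\delta F$ for all $\delta\in\mathcal D$. Then, up to a factor in $K^*$, $F$ is the restriction of a form $G\in S$.
\end{lemma}

\pf Let $\mathfrak f\subset S_K$ be the preimage of $(F)$. The ring $O=S[1/x_1][t_{ij}]$ is a polynomial ring over $S[1/x_1]$ in $y_3,\dots,y_{n+1}$ and those $t_{ij}$ with $i\le2$ or $j\ge2$. In these coordinates the partial derivatives with respect to the $t_{ij}$ are $\p_{ij}$ for $i\le2$, and $\theta^i_{1j}/x_1$ for $i\ge3$. The ideal $O\cap\mathfrak f[1/x_1]$ is stable under them and contains $y_3,\dots,y_{n+1}$. As the characteristic is zero, it is generated by these $y_i$ and by elements of $S$.

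Since $S_K[1/x_1]$ is a localization of $O$, the homogeneous ideal $\mathfrak g=S\cap\mathfrak f[1/x_1]$ cuts out the divisor of $F$ on $L\setminus\{x_1=0\}$. Let $G$ be the greatest common divisor of $\mathfrak g$, with any factors $x_1$ removed. As $L$ misses subvarieties of codimension two, $G$ cuts out the same divisor there, and does not vanish at the point $x_1=0$ of $L$. It remains to multiply $G$ by a suitable power of $x_1$.\done

The next lemma passes from the line to the plane. Write $\Psi_\ell=(k+1)\ell+zD_\ell$.

\begin{lemma}\label{divide}
Let $0\ne\ell\in R_1$, and suppose that $\ell J^{k+1}_d\subset R_1J^k_d$. Then
\begin{equation}\label{psi}
\Psi_\ell A^{k+1}_d\subset R_1A^k_d+zA^{k+1}_d.
\end{equation}
If moreover $J^k_d\subset(G)$ for a form $G\in S$ whose restriction to $L$ is prime to $\ell$, then $A^k_d\subset(G)$.
\end{lemma}

\pf For $g\in A^{k+1}_d$, the form $\Psi_\ell g$ lies in $A^k$ and restricts to $(k+1)\ell g$ on $L$. After subtracting an element of $R_1A^k_d$ it lies in $A^k\cap(z)=zA^{k+1}$. This proves (\ref{psi}).

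Let $v$ be the $z$-adic order on $T/(G)$. The derivation $D_\ell$ acts on this ring, and $\ell$ is a nonzerodivisor modulo $(G,z)$. The formulas
$$D_\ell(z^wu)=wz^{w-1}\ell u+z^wD_\ell u,\qquad
\Psi_\ell(z^wu)=z^w\bigl((k+1+w)\ell u+zD_\ell u\bigr)$$
therefore show that $D_\ell$ lowers every finite positive order by exactly one, and that $\Psi_\ell$ preserves orders.

Let $w$ and $w'$ be the least orders on $A^k_d$ and $A^{k+1}_d$. By hypothesis $w\ge1$. If $w$ were finite, (\ref{ops}) would give $w'\le w-1$. The left side of (\ref{psi}) would then contain an element of order $w'$, whereas all elements of the right side have order at least $w'+1$. Hence $w=\infty$.\done

\begin{proposition}\label{gap}
Let $a\ge1$ and $b=\mu_a(m)<\infty$, and put $d=a+b$. If $\mu_{a-1}(m)>b+2$, there is a nonzero form $G\in S_a$ such that
$$J^k_d=GR_b,\qquad J^k_{d+1}=GR_{b+1},\qquad A^k_d\subset(G).$$
\end{proposition}

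\pf By Borel-fixedness, the initial ideal of $J^k$ agrees with $(y_1^a)$ in degrees $d$ and $d+1$. So $\dim J^k_d=b+1$ and $\dim J^k_{d+1}=b+2$.

The kernel of $J^k_d\otimes\OO_L\to\OO_L(d)$ is a sum of $b$ line bundles $\OO_L(-c_j)$ with $c_j\ge1$, and
$$\dim R_1J^k_d=2(b+1)-\#\{j\mid c_j=1\}.$$
This is at most $b+2$, so all $c_j=1$ and the image has degree $b$. Thus $J^k_d=FR_b$ and $J^k_{d+1}=FR_{b+1}$ for a form $F$ of degree $a$.

For $\delta\in\mathcal D$ and $h\in R_b$, the form $\delta(Fh)$ lies in $J^k$ and has degree $d$ or $d+1$. Taking $h$ prime to $F$, we see that $F$ divides $\delta F$. Lemma \ref{descent} gives $G$. By (\ref{ops}), Lemma \ref{divide} applies with any $\ell$ not dividing $F$.\done

\subsection{Proof of Theorem \ref{main}}

Here $m=x_3^k$. Write $y=y_4$, let $\bar S=S_K/(y_5,\dots,y_{n+1})=K[y_1,y_2,z,y]$, and let $\bar I$ be the image of $I_K$. Thus $T=\bar S/(y)$, and $W$ is the image of $\bar I$.

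\begin{proposition}\label{count}
In the situation of Proposition \ref{gap}, with $m=x_3^k$ and $N=a+b+k$, we have
$$\dim\bigl((\bar I:G)/\bar I\bigr)_{N-1}\ \ge\ a\bigl((k+1)(b+2)-1\bigr).$$
\end{proposition}

\pf {\it Step 1: two facts in the plane.} Let $\mathfrak b=(W:G)\subset T$. By Proposition \ref{gap}, $\mathfrak b$ contains forms $z^kh$ with $h|_L$ an arbitrary element of $R_b$. It is stable under $D_{13}$ and $D_{23}$. Applying $j\le k$ of these operators and taking linear combinations, we get forms $z^{k-j}h'\in\mathfrak b$ with $h'|_L$ arbitrary in $R_{b+j}$. Therefore
\begin{equation}\label{full}
\mathfrak b_{b+k}+z^{k+1}T_{b-1}=T_{b+k},\qquad
\beta:=\dim\mathfrak b_{b+k}\ge(k+1)(b+1)+\binom{k+1}2 .
\end{equation}
It follows that
\begin{equation}\label{pure}
g\in T_d\ \text{ and }\ z^kg\in W+(G)\quad\Longrightarrow\quad g\in(G).
\end{equation}
Indeed, if $z^kg-Gc\in W$, then (\ref{full}) lets us take $c=z^{k+1}c'$, and then $g-Gzc'\in A^k_d\subset(G)$.

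\smallskip
{\it Step 2: turning the plane about $L$.} The derivation $\Delta=D_{34}$ acts on $\bar S$. It sends $y$ to $z$, kills $y_1,y_2,z$ and $G$, and preserves $\bar I$. Put $\mathfrak a=\bar I+(G)$. Let $U\subset\bar S_{N-1}$ be the $K$-span of all
$$\Delta^ju,\qquad j\ge0,\quad u\in(\mathfrak a:y)_{N-1}.$$
This space is $\Delta$-stable and contains $\mathfrak a_{N-1}$. Since
$$\Delta^{j+1}(yu)=y\Delta^{j+1}u+(j+1)z\Delta^ju$$
lies in $\mathfrak a$, we have $zU\subset\mathfrak a+(y)$.

Let $E\subset\bar S_{N-1}$ be spanned by the monomials which have degree less than $a$ in $y_1$, and total degree at most $d$ in $y_1,y_2$. It is also $\Delta$-stable. We claim that $U\cap E=0$.

Suppose that $0\ne f\in U\cap E$. Applying $\Delta$ as many times as $y$ divides $f$, we may assume that $y\nmid f$. By the definition of $E$, the image of $zf$ in $T$ is then $z^kg$, where $g\in T_d$ is nonzero and has degree less than $a$ in $y_1$. This image lies in $W+(G)$, so $G$ divides $g$ by (\ref{pure}). That is impossible, because $y_1^a$ occurs in $G$. The claim follows.

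A monomial of degree $N-1$ outside $E$ is either divisible by $y_1^a$, or has degree less than $a$ in $y_1$ and total degree $j>d$ in $y_1,y_2$. There are $\sum_{j=d+1}^{N-1}a(N-j)=a\binom k2$ of the second kind. Hence
\begin{equation}\label{upper}
\dim U\le\dim\bar S_{N-1-a}+a\binom k2 .
\end{equation}

\smallskip
{\it Step 3: multiplication by $G$.} Lift a basis of $\mathfrak b_{b+k}$ to forms $h_1,\dots,h_\beta\in\bar S$, and write
$$Gh_\nu-yu_\nu=f_\nu\in\bar I.$$
Then $u_\nu\in(\mathfrak a:y)_{N-1}$. For $0\le j<a$ put
$$\phi_{\nu j}=y^a\Delta^j(h_\nu/y).$$
This is a polynomial of degree $N-1$, congruent to $(-1)^jj!\,y^{a-1-j}z^jh_\nu$ modulo $y^{a-j}$. So the $\phi_{\nu j}$ are linearly independent modulo $y^a$. Together with $y^a\bar S_{N-1-a}$ they span a space $\Phi$ with
\begin{equation}\label{lower}
\dim\Phi=\dim\bar S_{N-1-a}+a\beta .
\end{equation}
By the Leibniz rule,
$$G\phi_{\nu j}-y^a\Delta^ju_\nu=y^a\Delta^j(f_\nu/y)\in\bar I.$$
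Also $G\bar S_{N-1-a}\subset U$. Thus $G\Phi\subset y^aU+\bar I$. Comparing the images of $G\Phi$ and $y^aU$ in $\bar S/\bar I$ gives
$$\dim\Phi-\dim(\bar I:G)_{N-1}\le\dim U-\dim\bar I_{N-1}.$$
By (\ref{full}), (\ref{upper}) and (\ref{lower}),
$$\dim\Phi-\dim U\ge a\Bigl(\beta-\binom k2\Bigr)\ge a\bigl((k+1)(b+1)+k\bigr),$$
which is the required bound.\done

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that $\mu_i(x_3^k)>b+2$, and apply Proposition \ref{gap} with $a=i+1$. Since $a<s$, the form $G$ is a nonzerodivisor on $M=S_K/I_K$. Away from the irrelevant ideal, the generic forms $y_{n+1},\dots,y_5$ are a regular sequence on $M/GM$. Regular sequences over a local ring can be permuted, so $G$ is a nonzerodivisor on $\bar S/\bar I$ away from the irrelevant ideal. Thus $(\bar I:G)\subset\bar I^{\rm sat}$. As $N-1=i+b+k$, Proposition \ref{count} contradicts the hypothesis on $\varepsilon$.

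If the projective dimension is at most three, then $M$ has depth at least $n-2$, so $y_{n+1},\dots,y_4$ is an $M$-regular sequence. Hence $\varepsilon=0$ and $\gin(I)$ is generated in $x_1,x_2,x_3$. Every level therefore has the invariants of some level $x_3^k$, and is connected.\done

\subsection{Proof of Theorem \ref{codim}}

The section $\G=X\cap\Pi$ is reduced, is not contained in a line, and is irreducible over $K$. By (\ref{sat}) we have $A^l\subset I_\G$ for all $l$. A nonzero form of $S$ of degree less than $s$ meets $X$ in codimension at least three, so it vanishes at no point of $\G$.

\medskip
\noindent{\bf Proof of (a).}
Apply Proposition \ref{gap} with $a=i+1<s$. There is a form $Gh\in A^k_d$ with $h|_L=y_2^b$. Then $h\in I_\G$, so $b\ge\lm_0$.

Let $H\in I_s$ be nonzero. It is irreducible, hence prime to $G$, and so $G$ and $H$ have no common zero on $L$. Since $H|_L\in J^k$ and $J^k_{d+1}\subset(G)$, we get $s>d+1$. This says that $b\le s-i-3$.\done

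\noindent{\bf Proof of (b).}
Put $a=s_m$. As $\G$ is not collinear, $a\ge2$ and $\lm_0\ge2$. Part (a) gives $\mu_{a-1}(m)\le2$, and it gives $\mu_{a-2}(m)\le3$ if $\mu_{a-1}(m)=1$. So suppose that $\mu_{a-1}(m)=2$ and $\mu_{a-2}(m)\ge4$. Then
$$J^k_a=KF,\qquad\dim J^k_{a+1}=3$$
for some form $F$.

If $\dim J^l_a=1$, restriction is injective on $A^l_a$. Indeed, an element $z^jh$ with $j\ge1$ and $z\nmid h$ would give $R_j\,h|_L\subset J^l_a$ by (\ref{ops}). In particular $A^k_a=Kg$, with $g|_L=F$. Put $B=A^{k+1}_a$.

\medskip
\noindent{\bf Claim 1.} {\it There is a factorization $F=\ell F'$, with $\ell$ linear, such that $J^k_{a+1}=F'R_2$.}

\smallskip
Suppose first that there is a form $u\in J^{k+1}_a\setminus KF$. Then $R_1u$ and $R_1F$ both lie in the three-dimensional space $J^k_{a+1}$, so they intersect. Thus $u$ and $F$ have a common factor $F'$ of degree $a-1$, and the claim follows.

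Otherwise $J^{k+1}_a=KF$ and $B=Kg$. Then $A^k_{a+1}$ has dimension four, say $A^k_{a+1}=T_1g\oplus Kv$. If $F$ were a scalar multiple of the restriction of a form $G\in S$, Lemma \ref{divide} would give $g\in KG$, so $G$ would vanish on $\G$. This is excluded, as $a<s$. By Lemma \ref{descent}, some $\theta^i_{jh}g$ is therefore not in $(g)$. Choose $r\ne j,h$ and apply the identity
$$x_r\theta^i_{jh}+x_j\theta^i_{hr}+x_h\theta^i_{rj}=0$$
to $g$. Since $x_r,x_j,x_h$ are independent on $\Pi$, we obtain a nonzero linear form $\tilde\ell\in T$ with $\tilde\ell v\in(g)$. So $g$ and $v$ have a common factor of degree $a-1$. Restricting it to $L$ proves the claim.

\medskip
Write $F=\ell^eF_1$ with $\ell\nmid F_1$. For $\delta\in\mathcal D$ we have $\delta F\in(F')\subset(F_1)$, so $F_1$ divides $\delta F_1$. By Lemma \ref{descent} we may take $F_1$ to be the restriction of a form $G\in S$, possibly constant. Claim 1 and (\ref{ops}) give $J^{k+1}_a\subset F'R_1$, so $\ell J^{k+1}_a\subset R_1F$. Lemma \ref{divide} now yields
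\begin{equation}\label{star}
g\in(G),\qquad\Psi_\ell B\subset R_1g+zB.
\end{equation}

\noindent{\bf Claim 2.} {\it The curve $g=0$ has multiplicity at least $e$ at the point $P=\{\ell=z=0\}$.}

\smallskip
Rescale $\ell$ and choose $\eta$ so that $(\eta,\ell)$ is $(y_1,\,y_2-\xi y_1)$ with $\xi\in K$, or is $(y_2,y_1)$. In the coordinates $\eta,\ell,z$ we have
$$D_\eta=\eta\p_z+\gamma'\eta\p_\ell+\nabla',\qquad D_\ell=\ell\p_z+\gamma\eta\p_\ell+\nabla,$$
where $\gamma,\gamma'\in K$, and $\nabla,\nabla'$ act only on coefficients. Give $\eta,\ell,z$ the weights $0,\tau,1$. Here $\tau=1/2$ if $\gamma\ne0$, and $\tau\in(0,1)$ is arbitrary if $\gamma=0$. The order of a form will mean the least weight of its terms.

The part of $\Psi_\ell$ of least weight is $\ell(k+1+z\p_z)+\gamma\eta z\p_\ell$. It is injective, as one sees from the highest power of $\ell$. So $\Psi_\ell$ raises orders by exactly $\tau$.

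Let $w$ be the order of $g$ and $w'$ the least order on $B$. By (\ref{star}), $w'+\tau\ge\min(w,w'+1)$, whence $w'\ge w-\tau$. If the lowest part $g_0$ of $g$ involved $z$, then $D_\eta g\in B$ would have order $w-1<w'$. Thus $g_0=c\,\eta^{a-e}\ell^e$ with $c\ne0$, and $w=e\tau$. If $\gamma=0$, the claim follows by letting $\tau$ tend to $1$.

If $\gamma\ne0$, the form $D_\ell g\in B$ has lowest part $ce\gamma\,\eta^{a-e+1}\ell^{e-1}$. For $e\ge2$, the part of $\Psi_\ell D_\ell g$ of weight $w$ would then contain the nonzero term $ce(e-1)\gamma^2\eta^{a-e+2}\ell^{e-2}z$. But $zB$ has order greater than $w$, so by (\ref{star}) that part is a multiple of $\eta g_0$. Hence $e=1$, and the claim is clear.

\medskip
Since $G(P)\ne0$, the form $g/G$ has degree $e$ and multiplicity $e$ at $P$. Over $\overline K$ it defines a union of at most $e$ lines through $P$, and these contain $\G$. Now $e\le a<s\le\deg X$, so one of them is a secant of $\G$. The conjugates of this secant over $K$ pass through $P$ and cover $\G$, so there are at least two of them.

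Thus $P$ is the intersection of two distinct secants of $\G$. In the coordinates $x_j$ it is therefore defined over the algebraic closure of $\C(t_{ij}:i\ge4)$. But $z=\sum t_{3j}x_j$ vanishes at no such point. This contradiction proves (b).\done

\section{Integral Varieties with Disconnected Invariants}

We now prove Theorem \ref{counter}. The first two constructions use one lemma to keep a monomial out of $\gin(I)$, and a standard diagram chase to put another one in.

\begin{lemma}\label{out}
Let $I$ be prime, and let $C,F$ be a regular sequence of forms with $C\notin I$ and $\deg C<\deg F=f$. Suppose that $I_j\subset(C,F)$ for all $j<\rho$, where $\rho\ge f$. Then $s\ge f$, and $x_2^jx_3^k\notin\gin(I)$ whenever $j<f$ and $j+k<\rho$.
\end{lemma}

\pf If $s<f$, a form of least degree in $I$ is divisible by $C$, and the quotient again lies in $I$, which is absurd. The ideal $\gin(C,F)$ is generated in $x_1,x_2$, and below degree $f$ it is generated by a power of $x_1$. It contains $\gin(I)$ in degrees less than $\rho$.\done

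\begin{lemma}\label{in}
Let $\mathcal F_2\to\mathcal F_1\to\mathcal F_0\to\mathcal J$ be a complex of coherent sheaves on $\PP^2$, exact outside a finite set. Suppose that the last map is surjective and that $H^1(\mathcal F_1)=H^2(\mathcal F_2)=0$. Then $H^0(\mathcal F_0)\to H^0(\mathcal J)$ is surjective.
\end{lemma}

\pf Let $\mathcal B_i\subset\mathcal Z_i\subset\mathcal F_i$ be the boundaries and cycles. The quotients $\mathcal Z_i/\mathcal B_i$ have finite support for $i=0,1$. One obtains in turn the vanishing of $H^2(\mathcal B_1)$, $H^2(\mathcal Z_1)$, $H^1(\mathcal B_0)$ and $H^1(\mathcal Z_0)$.\done

\subsection{Curves in $\PP^4$}

Let $f\ge11$ be prime, and choose $c\equiv1\pmod{3f}$ with $c>10f+1$. Let $I$ be the ideal of the monomial curve
$$v\longmapsto\bigl(v^{9fc(c+1)}:v^{10c(c+1)}:v^{f(c+1)}:v^{3fc}:1\bigr).$$
It is spanned by binomials $x^\alpha-x^\beta$, for which $\nu=\alpha-\beta$ satisfies
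$$9fc(c+1)\nu_1+10c(c+1)\nu_2+f(c+1)\nu_3+3fc\,\nu_4=0.$$
Reducing modulo $f$, $c$ and $c+1$ gives $\nu_2=fn_2$, $\nu_3=cn_3$ and $\nu_4=(c+1)n_4$, with integers $n_j$ such that
$$9\nu_1+10n_2+n_3+3n_4=0.$$

If the binomial has degree less than $3c$, then $|n_3|,|n_4|\le2$. So $|n_3+3n_4|\le8$, and $n_3+3n_4$ vanishes only when $n_3=n_4=0$. For $\nu\ne0$ this forces $\nu_1n_2<0$. One term of the binomial is then divisible by $x_1$ and the other by $x_2^f$. Hence Lemma \ref{out} applies to $(x_1,x_2^f)$, with $\rho=3c$.

On the other hand, $I$ contains
$$x_2^{9f}-x_1^{10}x_5^{9f-10},\qquad
x_1x_3^c-x_2^fx_5^{c+1-f},\qquad
x_1^3x_4^{c+1}-x_2^{3f}x_5^{c+4-3f}.$$
Their common zeros with $x_1\ne0$ form a curve, and those with $x_1=0$ form the plane $x_1=x_2=0$. On $\Pi$ they therefore have a single common zero, a generic point of that plane. Put $x_5=1$ near this point. Modulo the second form, the third is $x_1^3(x_4^{c+1}-x_3^{3c})$, which is a unit times $x_1^3$. So $x_1^3$ is a section of the ideal sheaf that the three forms generate on $\Pi$.

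Apply Lemma \ref{in} to their Koszul complex, twisted by the sum $9f+2c+5$ of their degrees. It gives $x_1^3z^k\in I|_\Pi$ for $k=9f+2c+2$, so $\mu_3(x_3^k)=0$. Since $f-1+k<3c$, Lemma \ref{out} gives $\mu_0(x_3^k)\ge f$ and $s\ge f$. Thus $\mu_i(x_3^k)-\mu_{i+1}(x_3^k)\ge f/3$ for some $i\le2$.

If $\mu_{i+1}(x_3^k)=0$, replace $k$ by the largest $k'$ with $\mu_{i+1}(x_3^{k'})>0$. This exists because $i+1<s$. Borel-fixedness gives $\mu_{i+1}(x_3^{k'})=1$, and $\mu_i$ has not decreased. In either case we get a difference of at least $f/3-1>2$ with $\mu_{i+1}>0$. This proves (a).\done

\subsection{Codimension two}

We take $q$ conjugate copies of a binomial ideal, which share one variable $C$ and are joined into a prime ideal by a cyclic cover. In low degrees the ideal will lie in a complete intersection $(C,F)$. The degree of $F$ grows like $q$, while $\lm_0$ grows at most like $\sqrt q$.

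\medskip
\noindent{\bf The construction.} Put $q=289$ and let $e\gg0$. Define
$$P=\C[t,C,A_l,B_l,E_l:0\le l<q],$$
$$P'=P[w]/(w^q-t),\qquad P''=P'[u]/(u^6-w).$$
Put $A=\sum A_lw^l$, $B=\sum B_lw^l$ and $E=\sum E_lw^l$. Grade these rings so that $u,C,B,E,A$ are homogeneous of degrees $1,\ e,\ e-1,\ 5e,\ 5e+1$. The rings $P'$ and $P''$ are polynomial rings, in which $A,B,E$ may replace $A_0,B_0,E_0$ as variables. Let $\mathfrak p'\subset P'$ and $\mathfrak p\subset P$ be the contractions of the prime ideal
$$(C-uB,\ A-uE)\subset P''.$$
They are prime of height two.

The ideal $\mathfrak p'$ is generated by
$$h=AB-CE,\qquad g_i=A^iC^{6-i}-wE^iB^{6-i}\quad(0\le i\le6).$$
To see this, identify $\C[A,B,C,E]/(h)$ with the span of the monomials $B^\beta E^\gamma u^j$, $0\le j\le\beta+\gamma$, and adjoin $w$ as an independent variable. The relations $g_i=E^iB^{6-i}(u^6-w)$ reduce every monomial to one with $j<6$, and these remain independent when $w=u^6$. Since $C^ig_i\equiv A^ig_0$ modulo $h$, we have
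\begin{equation}\label{kill}
C^6\mathfrak p'\subset(h,g_0),\qquad\deg h=\deg g_0=6e.
\end{equation}

To obtain a standard grading we use the step-by-step homogenization of [MP]. Let $n+1\ge2(3q+2)=1738$. Assign to each variable $v$ of $P$ its own two variables $\xi_v,\eta_v$ of $S$, and send $v$ to $\xi_v\eta_v^{\deg v-1}$. This map $P\to S$ is flat. Put $I=\mathfrak pS$.

No variable $v$ lies in $\mathfrak p$, so by flatness each $\eta_v$ is a nonzerodivisor on $S/I$. Inverting the $\eta_v$ turns $S/I$ into a localized polynomial ring over $P/\mathfrak p$. So $I$ is prime of height two. Let $X$ be the variety it defines. The ring $S/I$ embeds in the complete intersection $S[u]/(u^{6q}-t,\,C-uB,\,A-uE)$, of the same dimension. Hence
\begin{equation}\label{deg}
\deg X\le6qe(5e+1)\le32qe^2.
\end{equation}

Below, $\zeta$ runs over the $q$-th roots of unity, which act on $P'$ by $w\mapsto\zeta w$. Put $F=\prod_\zeta B(\zeta w)\in P$. It has degree $q(e-1)$.

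\medskip
\noindent{\bf Claim 1.} {\it $I_j\subset(C,F)$ for $j<\rho:=6(q+4)(e-6q)$.}

\smallskip
It suffices to prove this for $\mathfrak p$. Let $A_\zeta,B_\zeta,E_\zeta$ be the values of $A,B,E$ at $w=\zeta$. Then $P/(t-1)$ is the tensor product over $\C[C]$ of the rings $P_\zeta=\C[C,A_\zeta,B_\zeta,E_\zeta]$. Give $C$ and the $B_l$ weight $1$, and the $A_l,E_l$ weight $5$.

Let $\mathfrak p_\zeta\subset P_\zeta$ be generated by the values of $h$ and the $g_i$ at $w=\zeta$. These have weights $6$ and $6+4i$. The normal form above embeds $P_\zeta/\mathfrak p_\zeta$ in $\C[B_\zeta,E_\zeta,u]/(u^6-\zeta)$. So this quotient is graded and torsion free over $\C[C]$, hence free. Each $\mathfrak p_\zeta$ is thus a $\C[C]$-direct summand of $P_\zeta$. Consequently the intersection of the extended ideals $\mathfrak p_\zeta$ in the tensor product equals their product.

Let $\phi\in\mathfrak p$ be homogeneous of degree less than $\rho$. Then $\phi|_{t=1}$ lies in this product. Each variable has degree at least $e-6q$ times its weight, so all terms of $\phi|_{t=1}$ have weight less than $6(q+4)$. A product of $q$ generators which involves a $g_6$ has weight at least $6(q-1)+30=6(q+4)$. All the other generators of $\mathfrak p_\zeta$ lie in $(C,B_\zeta)$. Therefore $\phi|_{t=1}\in(C,\prod B_\zeta)$.

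By homogeneity, some power of $t$ multiplies $\phi$ into $(C,F)$. Since $F\equiv B_0^q$ modulo $t$, the variable $t$ is a nonzerodivisor modulo $(C,F)$. This proves the claim.

\medskip
\noindent{\bf Claim 2.} {\it Let $\G=X\cap\Pi$ and $N=6e(q+2)+6q$. Then $(C^6I_\G)_N\subset I|_\Pi$.}

\smallskip
Let $\mathfrak k_\zeta\subset P'$ be the conjugates of $(h,g_0)$, and let $\mathfrak k$ be their product. Each $\mathfrak k_\zeta$ has height two, and the sum of two of them has height at least three. Indeed, where $w\ne0$ the conjugates of $A,B,E$ are independent coordinates, and where $w=0$ the equations give $C=A_0B_0=0$.

Regard modules over $T'=T\otimes_PP'=\bigoplus_{l<q}T(-6l)$ as sheaves on $\Pi$. By flatness and the genericity of $\Pi$, each $T'/\mathfrak k_\zeta T'$ has finite support, and the sheaves of ideals $\mathfrak k_\zeta T'$ are pairwise comaximal. Their product is then their intersection. By (\ref{kill}), the elements of $C^6I_\G$ are sections of this product.

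Tensor together the $q$ complexes $T'(-12e)\to T'(-6e)^2$ given by the Koszul relations of the $\mathfrak k_\zeta$. The resulting complex maps onto $\mathfrak kT'$ and is exact outside a finite subset of $\Pi$. Its $j$-th term is a sum of copies of $T'(-6e(q+j))$. After twisting by $N$, Lemma \ref{in} gives $(C^6I_\G)_N\subset\mathfrak kT'$. Finally, averaging over the roots of unity fixes $T$ and maps $\mathfrak k$ into $\mathfrak k\cap P\subset\mathfrak p$. Hence $\mathfrak kT'\cap T\subset I|_\Pi$, which proves the claim.

\medskip
\noindent{\bf Proof of Theorem \ref{counter}(b).}
Claim 1 and Lemma \ref{out} give $s\ge289(e-1)$. In particular, $X$ is nondegenerate. Let $\sigma$ be the least degree of a curve through $\G$. By (\ref{deg}),
$$\sigma\le\sqrt{2\deg X}\le136e<s.$$
Theorem \ref{codim}(a), at a level $x_3^k$ with $k\gg0$, gives $\lm_0\le2\sigma\le272e$.

Choose a form in $I_\G$ with initial monomial $y_2^{\lm_0}$, and put $k=N-6e-\lm_0\ge0$. By Claim 2 its product with $C^6z^k$ lies in $I|_\Pi$. Hence $\mu_{6e}(x_3^k)\le\lm_0$.

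If the level $x_3^k$ were connected, then, since $6e<s$, we would have $x_2^{\lm_0+12e}x_3^k\in\gin(I)$. But for large $e$,
$$\lm_0+12e\le284e<\deg F,\qquad\lm_0+12e+k=6e(q+3)+6q<\rho,$$
contrary to Lemma \ref{out}. So (\ref{conn}) fails for some $i$, and Theorem \ref{codim}(a) shows that $\mu_{i+1}(x_3^k)\ge\lm_0>0$.\done

\subsection{Positive characteristic}

Here the ground field is algebraically closed of characteristic $p$. Hartshorne [H] used the Frobenius map to show that Laudal's lemma fails in this setting. We combine that idea with a truncation of the Rao module.

Let $q\ge4$ be a power of $p$, and put
$$\mathfrak b=(x_1^q,\dots,x_4^q)+(x_1,\dots,x_4)^{2q-1}.$$
This ideal is unchanged by linear changes of coordinates. The syzygies of its minimal generators form a vector bundle $\mathcal E$ on $\PP^3$, of rank $r$ say. We have $H^1_*(\mathcal E)=S/\mathfrak b$, and $H^0(\mathcal E(j))=0$ for $j<2q$.

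By Kleiman's theorem [K], used as in [R], for $v\gg0$ the dependency locus of $r-1$ general sections of $\mathcal E(v)$ is a smooth curve $X$. There is an exact sequence
$$0\to\OO(-v)^{r-1}\to\mathcal E\to\mathcal I_X(w)\to0,\qquad w>0.$$
It gives $H^1(\mathcal I_X)=0$, so $X$ is connected and hence integral. It also shows that the ideal $I$ of $X$ is zero in degrees less than $w+2q$.

For the generic plane $\Pi=\{y=0\}$ and $\G=X\cap\Pi$, we have
$$(I_\G/I|_\Pi)_{w+j}\cong\ker\bigl(y:(S/\mathfrak b)_{j-1}\to(S/\mathfrak b)_j\bigr),$$
with scalars extended to $K$. The kernel vanishes for $j\ge2q$. For $j\le2q-2$ it is $y^{q-1}T_{j-q}$, which has the dimension of $T_{j-q}$.

Put $a=w+q$. It follows that $I|_\Pi=(I_\G)_{\ge a+q}$, and that through degree $a+q-2$ the ideal $I_\G$ is generated by a single form of degree $a$. Thus $\gin(I_\G)$, which is generated in $x_1,x_2$, contains $x_1^a$ but not $x_1^{a-1}x_2^{q-1}$. Therefore
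$$\mu_a(x_3^{q-1})=1,\qquad\mu_{a-1}(x_3^{q-1})\ge q.$$
This proves (c), and completes the proof of Theorem \ref{counter}.\done

\section*{References}

\noindent{\bf [AT]} A. Alzati, A. Tortora, {\it Monomial invariants in codimension two}, arXiv:math/0310376.

\noindent{\bf [A]} M. Amasaki, {\it Verification of the connectedness of space curve invariants for a special case}, Comm. Algebra 32 (2004), 3739--3744.

\noindent{\bf [C]} M. Cook, {\it The connectedness of space curve invariants}, Compositio Math. 111 (1998), 221--244. Numbering refers to arXiv:alg-geom/9401009.

\noindent{\bf [DS]} W. Decker, F.-O. Schreyer, {\it Non-general type surfaces in $\PP^4$: some remarks on bounds and constructions}, J. Symbolic Comput. 29 (2000), 545--582.

\noindent{\bf [F]} G. Fl{\o}ystad, {\it A property deducible from the generic initial ideal}, arXiv:alg-geom/9708020.

\noindent{\bf [FS]} G. Fl{\o}ystad, M. Stillman, {\it Geometric properties derived from generic initial spaces}, arXiv:0710.3271.

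\noindent{\bf [Gr]} M. Green, {\it Generic initial ideals}, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser (1998), 119--186.

\noindent{\bf [GP1]} L. Gruson, C. Peskine, {\it Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer (1978), 31--59.

\noindent{\bf [GP2]} L. Gruson, C. Peskine, {\it Section plane d'une courbe gauche: postulation}, Progr. Math. 24, Birkh\"auser (1982), 33--35.

\noindent{\bf [H]} R. Hartshorne, {\it The genus of space curves}, Ann. Univ. Ferrara Sez. VII 40 (1994), 207--223.

\noindent{\bf [K]} S. Kleiman, {\it Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES 36 (1969), 281--297.

\noindent{\bf [L]} O. A. Laudal, {\it A generalized trisecant lemma}, Lecture Notes in Math. 687, Springer (1978), 112--149.

\noindent{\bf [MP]} J. McCullough, I. Peeva, {\it Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. 31 (2018), 473--496.

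\noindent{\bf [R]} A. P. Rao, {\it Liaison among curves in $\PP^3$}, Invent. Math. 50 (1979), 205--217.

\noindent{\bf [S]} R. Strano, {\it Sulle sezioni iperpiane delle curve}, Rend. Sem. Mat. Fis. Milano 57 (1987), 125--134.

\end{document}
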